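\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\lcf}{\lbrack\!\lbrack}
\newcommand{\rcf}{\rbrack\!\rbrack}

\begin{document}

\title[Shifted momenta and Hamilton-Jacobi equation]{Shifted momenta and
Hamilton-Jacobi equation. A short proof for linear almost Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a short, coordinate-free proof of the Hamilton-Jacobi
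theorem of de Le\'on, Marrero and Mart\'{\i}n de Diego for linear almost Poisson
structures. The graph of a $1$-cocycle $\alpha$ is the common zero set of the
momenta measured relative to $\alpha$. One condition of the theorem says that,
along the graph, the Hamiltonian vector field annihilates these functions. The
other says that their Hamiltonian vector fields annihilate the Hamiltonian. The
two conditions agree because the bracket is skew-symmetric.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a Hamiltonian $H(q^i,p_i)$ on a cotangent bundle, the time-independent
Hamilton-Jacobi equation asks for a function $W(q^i)$ and a constant $E$ with
\begin{equation}\label{classical}
H\Big(q^i,\frac{\partial W}{\partial q^i}\Big)=E.
\end{equation}
Once $W$ is known, one may put $p_i=\partial W/\partial q^i$ and solve only the
equations $\dot q^i=\partial H/\partial p_i$. The remaining Hamilton equations
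then hold automatically (see \cite[Theorem 5.2.4]{AbMa} and also \cite{CGMMMR}).

This result was carried over to Lie algebroids in \cite{LeMaMz}, and to
nonholonomic systems in \cite{IgLeMa,OhBl}. De Le\'on, Marrero and Mart\'{\i}n de
Diego \cite{LeMaMa} found a common setting for these extensions. Their phase
space is the dual $D^*$ of a vector bundle, with a linear bracket for which the
Jacobi identity may fail. The bracket induces an operator $d^D$, and $dW$ is
replaced by a section $\alpha$ of $D^*$ with $d^D\alpha=0$. Their main result
\cite[Theorem 4.1]{LeMaMa} states that $\alpha$ lifts the projected dynamics of a
Hamiltonian $h$ to the full dynamics precisely when $d^D(h\circ\alpha)=0$.

The original proof rests on two propositions about Lagrangian subspaces, both
checked in frames adapted to the anchor map. A simpler proof, of a more general
statement, was given by Balseiro, Marrero, Mart\'{\i}n de Diego and Padr\'on
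\cite{BMMP}. An abstract version for fibred almost Poisson manifolds is due to de
Le\'on, Mart\'{\i}n de Diego and Vaquero \cite{LeMaVa} (see also \cite{GrPa}). We
compare these arguments with ours in Remark \ref{previous}.

The purpose of this paper is to prove the same theorem, with no added hypothesis,
by a more elementary argument. To each section $X$ of $D$ we attach the function
\[
u_X(\beta)=\langle \beta-\alpha(q),X(q)\rangle,\qquad \beta\in D_q^*.
\]
The lifting property turns out to mean that $\{u_X,h\}\circ\alpha=0$ for all $X$,
and the Hamilton-Jacobi equation that $\{h,u_X\}\circ\alpha=0$ for all $X$. Both
translations come from one tangency criterion, applied once to $h$ and once to
$u_X$. The only bracket that has to be computed does not involve $h$.

The underlying ideas are classical. On a cotangent bundle the $u_X$ are
combinations of the functions $p_i-\partial W/\partial q^i$, whose involutivity
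is a basic fact in the Jacobi-Lie theory of first-order equations. Reading a
bracket in both directions is the mechanism of the Hamiltonian Noether theorem.
It is also standard for first-class constraints \cite{Di} and coisotropic
submanifolds \cite{We}. Our contribution is only to observe that this mechanism
gives the whole of \cite[Theorem 4.1]{LeMaMa}.

The paper is organized in the following way. Section \ref{sec2} contains the
definitions needed to state the theorem. Section \ref{sec3} contains the theorem,
its proof and a discussion of earlier proofs. In Section \ref{sec4} we specialize
to nonholonomic systems, and Section \ref{sec5} gives our conclusions.

\section{Linear almost Poisson structures and their almost
differentials}\label{sec2}

The material of this section is standard (see \cite{GrUr} and
\cite[Section 2]{LeMaMa}). We prove the one fact that we need, and we keep the
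sign conventions of \cite{LeMaMa}.

Let $D\to Q$ be a smooth vector bundle and $\tau:D^*\to Q$ its dual. A section
$X\in\Gamma(D)$ defines the function $\hat X(\beta)=\langle\beta,X(\tau(\beta))\rangle$
on $D^*$. The functions $\hat X$ are called \emph{linear}, and the functions
$f\circ\tau$, with $f\in C^\infty(Q)$, are called \emph{basic}. We suppose that
$D$ has positive rank. (In rank zero $\tau$ is a diffeomorphism, and both
conditions of Theorem \ref{main} hold trivially.)

\begin{definition}
A \emph{linear almost Poisson structure} on $D^*$ is a skew-symmetric
$\R$-bilinear bracket $\{\cdot,\cdot\}$ on $C^\infty(D^*)$ which is a derivation
in each argument and takes pairs of linear functions to linear functions.
\end{definition}

\begin{proposition}\label{basic}
If $F$ and $G$ are basic and $X\in\Gamma(D)$, then $\{F,\hat X\}$ is basic and
$\{F,G\}=0$.
\end{proposition}

\begin{proof}
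For each $Y\in\Gamma(D)$, the function
$\{F,\hat X\}\hat Y=\{F\hat Y,\hat X\}-F\{\hat Y,\hat X\}$ is linear. Given
$\beta\neq0$, choose $Y$ with $\hat Y(\beta)\neq 0$. Then
$\{F,\hat X\}(t\beta)=\{F,\hat X\}(\beta)$ for $t\neq0$, and letting $t\to0$ shows
that $\{F,\hat X\}$ is basic. It follows that
$\{F,G\}\hat Y=\{F\hat Y,G\}-F\{\hat Y,G\}$ is basic for every $Y$. This function
vanishes on the zero section, so it is zero. Thus $\{F,G\}$ vanishes off the zero
section, and hence everywhere by continuity.
\end{proof}

Consequently, there are sections $\lcf X,Y\rcf$ of $D$ and vector fields
$\rho(X)$ on $Q$ such that
\begin{equation}\label{brackets}
\{\hat X,\hat Y\}=-\widehat{\lcf X,Y\rcf},\qquad
\{f\circ\tau,\hat X\}=\rho(X)(f)\circ\tau,\qquad
\{f\circ\tau,g\circ\tau\}=0.
\end{equation}
By the Leibniz rule $\rho$ is $C^\infty(Q)$-linear, so it is a bundle map
$D\to TQ$, the \emph{anchor}. The pair $(\lcf\cdot,\cdot\rcf,\rho)$ is the
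\emph{skew-symmetric algebroid structure} of $D$. Its \emph{almost differential}
is defined on $f\in C^\infty(Q)$ and $\alpha\in\Gamma(D^*)$ by
\begin{equation}\label{differential}
\begin{split}
(d^Df)(X)&=\rho(X)(f),\\
(d^D\alpha)(X,Y)&=\rho(X)(\alpha(Y))-\rho(Y)(\alpha(X))-\alpha(\lcf X,Y\rcf).
\end{split}
\end{equation}
A section $\alpha$ with $d^D\alpha=0$ is called a \emph{$1$-cocycle}.

\section{Shifted momenta and Hamilton-Jacobi equation}\label{sec3}

\subsection{Hamiltonian systems and the main theorem}

Fix a linear almost Poisson structure on $D^*$. The \emph{Hamiltonian vector
field} $\Ham_\psi$ of a function $\psi\in C^\infty(D^*)$ is defined by
$\Ham_\psi(\varphi)=\{\varphi,\psi\}$. Its integral curves are the solutions of
the \emph{Hamilton equations} for $\psi$. A section $\alpha$ of $D^*$ produces
from it the vector field
\[
\Ham_{\psi,\alpha}=T\tau\circ\Ham_\psi\circ\alpha
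\]
on $Q$. We will prove the following result, which is \cite[Theorem 4.1]{LeMaMa}.

\begin{theorem}\label{main}
Suppose that $h\in C^\infty(D^*)$ and that $\alpha\in\Gamma(D^*)$ is a
$1$-cocycle. Then these two statements are equivalent:
\begin{enumerate}
\item For every integral curve $c:I\to Q$ of $\Ham_{h,\alpha}$, the curve
$\alpha\circ c$ solves the Hamilton equations for $h$.
\item The \emph{Hamilton-Jacobi equation} $d^D(h\circ\alpha)=0$ holds.
\end{enumerate}
\end{theorem}

\subsection{Shifted momenta and the proof of the theorem}

For $X\in\Gamma(D)$, we define the \emph{shifted momentum}
\[
u_X=\hat X-\hat X\circ\alpha\circ\tau=\hat X-\alpha(X)\circ\tau .
\]
These functions cut out the graph of $\alpha$. The one auxiliary result that we
use says that a Hamiltonian vector field is tangent to the graph exactly when it
annihilates them there.

\begin{proposition}\label{tangent}
For any $\alpha\in\Gamma(D^*)$ and any $\psi\in C^\infty(D^*)$,
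\[
\Ham_\psi\circ\alpha=T\alpha\circ\Ham_{\psi,\alpha}
\quad\Longleftrightarrow\quad
\{u_Y,\psi\}\circ\alpha=0\ \text{ for all }Y\in\Gamma(D).
\]
\end{proposition}

\begin{proof}
Let $q\in Q$ and $v=\Ham_\psi(\alpha(q))$. The difference of the two vector
fields at $q$ is $w=v-T\alpha(T\tau(v))$. Since $T\tau(w)=0$, the vector $w$ is
tangent to the vector space $D_q^*$. So it is zero if and only if $w(\hat Y)=0$
for all $Y$. But
\begin{equation}\label{vertical}
w(\hat Y)=v(\hat Y-\hat Y\circ\alpha\circ\tau)=\{u_Y,\psi\}(\alpha(q)),
\end{equation}
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every point of $Q$ lies on an integral curve of $\Ham_{h,\alpha}$, so (i) means
that $\Ham_h\circ\alpha=T\alpha\circ\Ham_{h,\alpha}$. By Proposition
\ref{tangent} with $\psi=h$,
\begin{equation}\label{first}
\text{(i)}\quad\Longleftrightarrow\quad
\{u_X,h\}\circ\alpha=0\ \text{ for all }X\in\Gamma(D).
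\end{equation}
Now take $\psi=u_X$. From \eqref{brackets} we get
$\{f\circ\tau,u_X\}=\rho(X)(f)\circ\tau$, so $\Ham_{u_X,\alpha}=\rho(X)$, and also
\begin{equation}\label{involution}
\{u_Y,u_X\}\circ\alpha
=\rho(Y)(\alpha(X))-\rho(X)(\alpha(Y))-\alpha(\lcf Y,X\rcf)
=(d^D\alpha)(Y,X).
\end{equation}
As $d^D\alpha=0$, Proposition \ref{tangent} gives
$\Ham_{u_X}\circ\alpha=T\alpha\circ\rho(X)$. Applying both sides to $h$, we obtain
$\{h,u_X\}\circ\alpha=\rho(X)(h\circ\alpha)$. Therefore
\begin{equation}\label{second}
\text{(ii)}\quad\Longleftrightarrow\quad
\{h,u_X\}\circ\alpha=0\ \text{ for all }X\in\Gamma(D).
\end{equation}
The bracket is skew-symmetric, so the conditions in \eqref{first} and
\eqref{second} are the same.
\end{proof}

The algebroid $D$ is called \emph{completely nonholonomic} if the vector fields
with values in $\rho(D)$, together with their iterated Lie brackets, span every
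tangent space of $Q$. In that case the equation takes the form \eqref{classical},
as was shown in \cite[Corollary 4.6]{LeMaMa}.

\begin{corollary}\label{constant}
In Theorem \ref{main}, suppose also that the only solutions of $d^Df=0$ are the
constants. This is so if $Q$ is connected and $D$ is completely nonholonomic.
Then {\rm (i)} holds if and only if $h\circ\alpha$ is constant.
\end{corollary}

\begin{proof}
Only the second sentence needs proof. The vector fields that annihilate $f$ form
a Lie algebra. If $d^Df=0$, this algebra contains every vector field with values
in $\rho(D)$. Complete nonholonomy then gives $df=0$, and connectedness makes $f$
constant.
\end{proof}

\begin{remark}\label{nonclosed}
Equations \eqref{vertical}, \eqref{first} and \eqref{involution} hold for every
section $\alpha$, and this has two consequences.

First, the cocycle hypothesis is necessary if (ii) is to imply (i) for every
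Hamiltonian. Indeed, $h=u_X$ satisfies (ii) because $u_X\circ\alpha=0$. For this
$h$, condition (i) says that $(d^D\alpha)(Y,X)=0$ for all $Y$.

Second, the same proof finds the correct equation when $d^D\alpha\neq0$. Let
$\zeta(q)\in D_q$ be the differential of $h|_{D^*_q}$ at $\alpha(q)$. The vector
$w=\Ham_{u_X}(\alpha(q))-T\alpha(\rho(X)(q))$ is tangent to $D_q^*$. Hence
$w(h)=w(\hat\zeta)=(d^D\alpha)(\zeta,X)(q)$, by \eqref{vertical} and
\eqref{involution}. In other words,
\[
\{h,u_X\}\circ\alpha=d^D(h\circ\alpha)(X)+(d^D\alpha)(\zeta,X).
\]
By \eqref{first}, condition (i) is equivalent to
$d^D(h\circ\alpha)+i_\zeta d^D\alpha=0$. Equations of this kind are due to
\cite{CGMMMR} for cotangent bundles and to \cite{BMMP} for skew-symmetric
algebroids.
\end{remark}

\begin{remark}\label{previous}{\bf Earlier proofs.}
In \cite{LeMaMa} the subspaces $T\alpha(\rho(D_q))$ are shown to be Lagrangian
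(Proposition 4.3), and to be annihilated by the kernel of the map
$T^*D^*\to TD^*$ induced by the bracket (Proposition 4.5). The two implications
are then treated separately. The proof above uses neither proposition. It needs
only that the fields $\Ham_{u_X}$ are tangent to the graph, that is, that the
graph is coisotropic.

In \cite[Theorem 2.3]{LeMaVa} the graph is assumed to be Lagrangian, and the
equation says that $dh$ annihilates the intersection of its tangent bundle with
the characteristic distribution. To deduce Theorem \ref{main}, one must still
verify that assumption and identify that intersection with $T\alpha(\rho(D))$.
Both steps are absent here. We note that the coordinate criterion in
\cite[Proposition 3.1]{LeMaVa} amounts, in our setting, to the vanishing of
\eqref{involution}.

The closest earlier work is \cite{BMMP}, which also covers dissipative and
time-dependent systems. Its argument is set on an affine bundle. It goes through
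an operation that turns $1$-forms on the dual bundle into sections of the
algebroid, and which yields the analogue of the fibre derivative $\zeta$. A
formula equivalent to \eqref{involution} appears in Section 2 of that paper, for
the section that defines the affine bundle. Our proof of Theorem \ref{main} needs
neither this operation nor $\zeta$.

Finally, one can check the theorem in coordinates, in the manner of
\cite{IgLeMa}. One writes the Hamilton equations with structure functions,
expands the derivatives of $\alpha\circ c$ and $h\circ\alpha$, and uses the
cocycle condition to cancel the terms containing $\partial h/\partial p$. In the
proof above $dh$ is never split into components, so those terms do not arise.
\end{remark}

\section{An application to nonholonomic Mechanics}\label{sec4}

Let $(Q,g)$ be a Riemannian manifold, $V\in C^\infty(Q)$ a potential and
$D\subseteq TQ$ a constraint distribution, with orthogonal projector
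$P:TQ\to D$. We recall from \cite[Section 5.2]{LeMaMa} that $D^*$ carries a
linear almost Poisson structure for which $\rho$ is the inclusion and
$\lcf X,Y\rcf=P[X,Y]$. Moreover, when $D^*$ is identified with $D$ by means of
$g$, the Hamilton equations for $h(\beta)=\frac12\|\beta\|^2+V(\tau(\beta))$ are
the Lagrange-d'Alembert equations of the constrained system. With these facts,
Theorem \ref{main} gives the nonholonomic Hamilton-Jacobi theorem of
\cite{IgLeMa,OhBl} in the following form.

\begin{corollary}
Let $Z$ be a vector field with values in $D$, put $\gamma=g(Z,\cdot)$, and suppose
that $d\gamma(X,Y)=0$ for all $X,Y\in\Gamma(D)$. Then all the integral curves of
$Z$ are motions of the constrained system if and only if
\[
X\big(\tfrac12 g(Z,Z)+V\big)=0\quad\text{for all }X\in\Gamma(D).
\]
\end{corollary}

\begin{proof}
Take $\alpha=\gamma|_D$, so that $h\circ\alpha=\frac12g(Z,Z)+V$. Since
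$\gamma\circ P=\gamma$, formula \eqref{differential} gives
$(d^D\alpha)(X,Y)=d\gamma(X,Y)=0$. In a local orthonormal frame $\{X_a\}$ of $D$
we have $h=\frac12\sum_a\hat X_a^2+V\circ\tau$. Hence
$\Ham_{h,\alpha}=\sum_a\alpha(X_a)X_a=Z$ by \eqref{brackets}, and Theorem
\ref{main} applies.
\end{proof}

In this example the value of $u_X$ at an admissible velocity $\dot q$ is
$g(\dot q-Z,X)$. It is the momentum in the direction $X$, measured relative to
the flow of $Z$.

\section{Conclusions}\label{sec5}

We have proved the Hamilton-Jacobi theorem for linear almost Poisson structures
directly from the bracket relations \eqref{brackets}. The cocycle condition says
that the shifted momenta commute along the graph of $\alpha$. Once this is known,
the two conditions of the theorem express the vanishing of the same brackets,
written in opposite orders. The argument requires no Jacobi identity, no
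condition on the rank of the anchor and no nondegeneracy of the Hamiltonian.

\end{document}
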